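\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\bk}{{\Bbbk}}
\newcommand{\tC}{{\underline{\mathscr{C}}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\Ai}{{\mathsf{A}_{\infty}}}

\title{A short proof of the Koszulity criterion of Gan and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that a directed graded category of type $\Ai$ with a suitable self-embedding is Koszul. We give a short, self-contained proof, which rests on one short exact sequence: the embedding of a module into the coinduction of its shift.
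\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of W.~L.~Gan and L.~Li in \cite{GL}, a criterion for the Koszulity of categories arising in representation stability. We first fix the terminology needed to state it.

\subsection{Notations and conventions}
Throughout, $\bk$ is a field and $\Z_+=\{0,1,2,\ldots\}$. Written out, a \emph{directed graded $\bk$-linear category of type $\Ai$} in the sense of \cite{GL} is a $\bk$-linear category $\tC$ with set of objects $\Z_+$ such that:
\begin{itemize}
\item[(A1)] $\tC(x,y)=0$ for $x>y$, while for $x\leqslant y$ the space $\tC(x,y)$ is nonzero, finite dimensional, and placed in degree $y-x$;
\item[(A2)] each algebra $\tC(x,x)$ is semisimple;
\item[(A3)] $\tC$ is generated by its morphisms of degrees $0$ and $1$.
\end{itemize}

\emph{Modules} are covariant $\bk$-linear functors from $\tC$ to vector spaces, and \emph{graded modules} are degree-preserving ones to graded vector spaces. We always take $\Hom$ and $\Ext$ in the category of all ungraded modules. We write $P_x$ for the projective module $\tC(x,-)$, and call a direct sum of such modules \emph{free}.

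A module $M$ \emph{vanishes in position $y$} if $M(y)=0$. It is \emph{generated in positions $\leqslant d$} if the spaces $M(y)$ with $y\leqslant d$ generate it. As a homomorphism is determined by its values on generators,
\begin{equation}\label{hom}
\begin{gathered}
\Hom(M,N)=0 \quad\text{if $M$ is generated in positions $\leqslant d$}\\
\text{and $N$ vanishes in positions $\leqslant d$.}
\end{gathered}
\end{equation}

Regard $\tC(x,x)$ as a graded module concentrated in position $x$ and degree $0$. The category $\tC$ is \emph{Koszul} if each of these modules has a \emph{linear} resolution, that is, a graded projective resolution whose $n$-th term is generated in degree $n$ for all $n$.

\subsection{Koszulity criterion}
The theorem to be proved is \cite[Theorem 1.8]{GL}.\footnote{Results of Gan and of Li are numbered as in the arXiv versions of their papers.} There $\iota$ is also assumed to be faithful, which we shall not need.

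\begin{theorem}[Gan--Li]\label{main}
Let $\tC$ be a directed graded $\bk$-linear category of type $\Ai$, and let $\iota:\tC\to\tC$ be a $\bk$-linear functor. Assume that, for all $x\in\Z_+$, one has $\iota(x)=x+1$ and the module $P_x\circ\iota$ is projective and generated in positions $\leqslant x$. Then $\tC$ is Koszul.
\end{theorem}

The hypothesis on $\iota$ was found for the category $\FI$ by T.~Church, J.~Ellenberg, B.~Farb and R.~Nagpal \cite[Proposition 2.12]{CEFN}. It is verified for $\VI$ and several other categories in \cite[Section 5]{GL}.

We obtain Theorem \ref{main} from the following statement, in which both modules are allowed to vary.

\begin{theorem}\label{vanishing}
Let $\tC$ and $\iota$ be as in Theorem \ref{main}, and let $x\geqslant -1$ and $n\geqslant 0$. If $M$ vanishes in positions $>x$ and $N$ vanishes in positions $\leqslant x+n$, then $\Ext^n(M,N)=0$.
\end{theorem}

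The proof is a single induction on $x+n$. Writing $S$ for restriction along $\iota$ and $Q$ for its right adjoint, one places $\Ext^n(M,N)$ in an exact sequence between $\Ext^{n-1}(M,QSN/N)$ and $\Ext^n(SM,SN)$. The first of these is an instance of the theorem with $n$ lowered by one, and the second is an instance with $x$ lowered by one.

\subsection{Earlier work}
The proof in \cite[Section 4]{GL} works with projective covers and minimal resolutions. It shows that the syzygy operator commutes with $S$ up to a projective summand, locates the generators of that summand, and iterates this comparison to lift Koszulity from $SM$ to $M$. A separate argument treats the object $0$, and a second induction runs over the objects. Li \cite[Sections 4 and 5]{Li} later reproved the Koszulity of the main examples by recursively comparing the homological degrees of $M$ and $SM$. Theorem \ref{vanishing} is essentially his regularity bound for torsion modules \cite[Theorem 1.5(2)]{Li}, expressed in terms of $\Ext$, so it is the proof and not the statement that we offer as new. Letting $N$ vary removes the step on which both earlier arguments rest, namely the transfer of information from a resolution of $SM$ to one of $M$. No theory of projective covers is needed, and the base cases are trivial.

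The tools are known. The functor $Q$ and Lemma \ref{coinduction}(1) appear in \cite[Section 4.1]{GLco}, where they serve to study injective modules. For $\FI$, Gan \cite[Theorem 1 and Section 3.6]{Gan} derived a sequence analogous to \eqref{three} from the explicit Koszul complex of that category, and used it inductively to bound regularity. Our argument is also in the spirit of the change of rings criteria for Koszul algebras; see \cite[Chapter 2, Section 5]{PP}. The passage from vanishing of $\Ext$ to linear resolutions is the classical one of \cite[Proposition 2.1.3]{BGS}. None of these results is assumed below.

\subsection{Structure of the paper}
Section \ref{sec-coinduction} records two properties of coinduction. Section \ref{sec-proofs} contains the proofs of Theorems \ref{vanishing} and \ref{main}.

\section{Restriction and coinduction}\label{sec-coinduction}

\emph{From now on, $\tC$ and $\iota$ are as in Theorem \ref{main}.}

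Put $SM=M\circ\iota$, so that $(SM)(z)=M(z+1)$. The functor $S$ is exact and commutes with direct sums. For a module $V$, define the module $QV$ by
\begin{equation*}
(QV)(z)=\Hom(SP_z,V),
\end{equation*}
where a morphism $z\to w$ acts through the induced map $P_w\to P_z$. We identify $M(z)$ with $\Hom(P_z,M)$ by Yoneda's lemma.

\begin{lemma}\label{coinduction}
\leavevmode
\begin{enumerate}
\item One has $\Ext^n(M,QV)\cong\Ext^n(SM,V)$ for all modules $M,V$ and all $n\geqslant 0$.
\item If $N(0)=0$, then $N$ embeds into $QSN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the Eckmann--Shapiro lemma. The map
\begin{equation*}
\Hom(SM,V)\longrightarrow\Hom(M,QV),\qquad g\longmapsto (f\mapsto g\circ Sf),
\end{equation*}
where $f\in\Hom(P_z,M)$, is natural in $M$. It is bijective for $M=P_z$ by Yoneda's lemma, hence for all free $M$. Now apply it to a free resolution $F_\bullet$ of $M$. Since every $SP_z$ is projective, $SF_\bullet$ is a projective resolution of $SM$.

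(2) The maps $\Hom(P_z,N)\to\Hom(SP_z,SN)$, $f\mapsto Sf$, form a homomorphism $N\to QSN$. If $Sf=0$, then $f$ is zero in positions $\geqslant 1$. It is zero in position $0$ because $N(0)=0$.
\end{proof}

\section{Koszulity in type $\Ai$}\label{sec-proofs}

\subsection{Vanishing of extensions}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We use induction on $x+n$. If $x=-1$ then $M=0$, and if $n=0$ then \eqref{hom} applies. So let $x\geqslant 0$ and $n\geqslant 1$. Then $N(0)=0$, and Lemma \ref{coinduction} gives first a short exact sequence $0\to N\to QSN\to N'\to 0$, and then an exact sequence
\begin{equation}\label{three}
\Ext^{n-1}(M,N')\longrightarrow\Ext^n(M,N)\longrightarrow\Ext^n(SM,SN).
\end{equation}
The module $SM$ vanishes in positions $>x-1$, and $SN$ vanishes in positions $\leqslant x+n-1$. Hence the right term is zero by the case $(x-1,n)$.

For $z\leqslant x+n-1$, one has $(QSN)(z)=\Hom(SP_z,SN)=0$ by \eqref{hom}, because $SP_z$ is generated in positions $\leqslant z$. Thus $N'$ vanishes in positions $\leqslant x+n-1$, and the left term is zero by the case $(x,n-1)$.
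\end{proof}

\subsection{Linear resolutions}
What remains is standard, and makes no further use of $\iota$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in\Z_+$, and let $M=\tC(x,x)$, concentrated in position $x$. Starting from $K_0=M$, define
\begin{equation*}
F_n=P_{x+n}\otimes_{\tC(x+n,x+n)}K_n(x+n),\qquad K_{n+1}=\Ker(\pi_n:F_n\to K_n),
\end{equation*}
where $\pi_n$ is the action map. By (A1) and (A2), $F_n$ is a direct summand of a finite direct sum of copies of $P_{x+n}$. It vanishes in positions $<x+n$, and $\pi_n$ is bijective in position $x+n$. Consequently, for every $n$, the module $K_n$ vanishes in positions $<x+n$, and the cokernel of $\pi_n$ vanishes in positions $\leqslant x+n$.

We claim that each $\pi_n$ is surjective. This is clear for $\pi_0$. Let $n\geqslant 1$, suppose that $\pi_0,\ldots,\pi_{n-1}$ are surjective, and let $N$ be the cokernel of $\pi_n$. The partial projective resolution
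\begin{equation*}
0\to K_n\to F_{n-1}\to\cdots\to F_0\to M\to 0
\end{equation*}
gives an exact sequence
\begin{equation*}
\Hom(F_{n-1},N)\longrightarrow\Hom(K_n,N)\longrightarrow\Ext^n(M,N).
\end{equation*}
The outer terms are zero by \eqref{hom} and Theorem \ref{vanishing}. So the quotient map $K_n\to N$ is zero, which proves the claim. Thus $F_\bullet$ is a resolution of $M$.

Finally, grade all these modules by placing position $y$ in degree $y-x$. By (A1) they become graded modules, and all homomorphisms between them preserve degrees. Then $M$ lies in degree $0$, and $F_n$ is a finitely generated graded projective module generated in degree $n$. The resolution is therefore linear.
\end{proof}

\begin{remark}
Condition (A3) was not used. Conditions (A1) and (A2) entered only in the last proof. In particular, the proof of Theorem \ref{vanishing} is valid for any linear category with set of objects $\Z_+$, over any commutative ring, which has a functor $\iota$ as in Theorem \ref{main}.
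\end{remark}

\end{document}
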